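\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newcommand{\bG}{\mathbf G}\newcommand{\bJ}{\mathbf J}
\newcommand{\tW}{\tilde W}\newcommand{\tS}{\tilde{\mathbb S}}\newcommand{\BS}{\mathbb S}
\newcommand{\BZ}{\mathbb Z}\newcommand{\fa}{\mathfrak a}
\newcommand{\brI}{\breve{\mathcal I}}\newcommand{\brK}{\breve{\mathcal K}}
\def\s{\sigma}\def\a{\alpha}\def\o{\omega}\def\<{\langle}\def\>{\rangle}
\DeclareMathOperator{\Adm}{Adm}\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\cd}{cd}\DeclareMathOperator{\wt}{wt}\DeclareMathOperator{\rank}{rank}
\newcommand{\KAdm}{{}^K\!\Adm(\mu)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
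\numberwithin{equation}{section}

\begin{document}
\title[Coxeter type beyond the basic locus]{Affine Deligne--Lusztig varieties of Coxeter type\\ beyond the basic locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"ortz, He and Nie bounded the dimension of the basic affine Deligne--Lusztig variety $X(\mu,\tau)_K$ from below by the rank of $\bJ_\tau$, and showed that equality characterizes the cases of Coxeter type. We sharpen the bound and extend both statements to all Hodge--Newton irreducible classes, without case distinctions. For each $\mu$ there is just one class for which the dimension can equal the rank. For quasi-split groups we classify all $\mu$ and $K$ for which it does.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
The Newton strata in the reduction of a Shimura variety with parahoric level are governed by the affine Deligne--Lusztig varieties $X(\mu,b)_K$. For the basic class $\tau$ and non-central $\mu$, G\"ortz, He and Nie \cite{GHN} proved that $\dim X(\mu,\tau)_K$ is at least the semisimple rank of the $\s$-centralizer $\bJ_\tau$. They showed that equality holds exactly when all EKOR strata that occur belong to twisted Coxeter elements with finite support, and they listed these cases.

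Only very small $\mu$ appear in their list. We show that this restriction comes from requiring $b$ to be basic: the theory extends to every $\mu$ once the class is allowed to vary.

\subsection{}
Let $\bG$ be a reductive group over a non-archimedean local field $F$. Dimensions are unchanged on passing to the adjoint group and are additive in products. We therefore assume throughout that \emph{$\bG$ is adjoint and $F$-simple and $\mu\ne0$}. Let $K\subsetneq\tS$ be $\s$-stable. See Section~\ref{setup} for the notation. For $b\in B(\bG,\mu)$ put
\[
r=\rank_F\bG,\qquad r_b=\rank_F\bJ_b,\qquad d(b)=\tfrac12\bigl(\<\mu-\nu_b,2\rho\>-r-r_b\bigr).
\]
The class $b$ is \emph{(Hodge--Newton) irreducible} if every simple coroot occurs in $\mu^\diamond-\nu_b$. The other classes reduce to Levi subgroups by \cite[Thm.~4.17]{GHN19}. There is a largest irreducible class $b_\mu$. On irreducible classes $d$ is a non-negative integer which vanishes only at $b_\mu$ (Lemma~\ref{bmu}). The basic class is irreducible, and it equals $b_\mu$ exactly in the fully Hodge--Newton decomposable case.

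\begin{theorem}\label{A}
For every $b\in B(\bG,\mu)$ we have $\dim X(\mu,b)_K\ge r_b+d(b)$. If $b$ is irreducible, then more precisely
\[
\dim X(\mu,b)_K\ge r_b+d(b)+\bigl(\dim X(\mu,b_\mu)_K-r_{b_\mu}\bigr).
\]
\end{theorem}

For quasi-split $\bG$ and very special $K$ the first inequality is an equality for all $b$ \cite[Thm.~2.29]{HeCDM}. So for quasi-split groups it is the best bound that does not depend on $K$.

For $w\in\tW$ let $f(w)$ be the dimension of the fixed space of the linear part of $w\s$. If $X_w(b)\neq\emptyset$, then (Section~\ref{strata})
\begin{equation}\label{lf}
\ell(w)+f(w)\ge\<\nu_b,2\rho\>+r_b .
\end{equation}

\begin{definition}
The datum $(\bG,\mu,b,K)$ is \emph{of Coxeter type} if equality holds in \eqref{lf} for all $w\in\KAdm$ with $X_w(b)\ne\emptyset$.
\end{definition}

For basic $b$ this is the notion of \cite{GHN}. In general it implies that each of these $X_w(b)$ is an iterated $\mathbb G_m$-fibration over a disjoint union of Deligne--Lusztig varieties of twisted Coxeter elements (Proposition~\ref{geom}).

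Write $\cd(z)=\<\mu,2\rho\>-\ell(z)$. In Section~\ref{cones} we attach an explicit cone $N(z)$ to each $z\in\Adm(\mu)$. Let $\Xi_K=\{\xi\in W_0\mu;\ t^\xi\in{}^K\tW\}$, let $\bar\Xi_K$ be the set of averages of its elements under the linear part of $\s$, and let $m$ be the number of $\s$-orbits in $\tS-K$. One always has $\sharp\bar\Xi_K\ge m$.

\begin{theorem}\label{B}
Let $b\in B(\bG,\mu)$ be irreducible. Then the following are equivalent:
\begin{enumerate}
\item $(\bG,\mu,b,K)$ is of Coxeter type;
\item $\dim X(\mu,b)_K=r_b$;
\item $b=b_\mu$, and $\cd(z)+\dim N(z)\ge r$ for every $z\in\KAdm$ whose generic class is $\ge b_\mu$.
\end{enumerate}
They are implied by
\begin{enumerate}
\item[(4)] $b=b_\mu$ and $\sharp\bar\Xi_K=m$,
\end{enumerate}
and they are equivalent to {\rm(4)} if $b$ is basic or $\bG$ is quasi-split.
\end{theorem}

Without one of the last two hypotheses the equivalence with (4) is false (Example~\ref{counter}).

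\begin{theorem}\label{C}
Let $\bG$ be quasi-split. Then $(\bG,\mu,b_\mu,K)$ is of Coxeter type if and only if $\sharp\Xi_K=m$, if and only if $(W_a,\s,\mu,K)$ is isomorphic to an entry of Table~\ref{tab}.
\end{theorem}

\begin{table}[h]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{rlll}
& type and $\s$ & $\mu$ & $\tS-K$\\ \hline
1& any, with $\s(0)=0$ & any & $\{0\}$\\
2& $\tilde B_n$ & $\<\mu,\a_n\>=0$ & $\{n\}$\\
3& $\tilde C_n$ & $a\o_n^\vee$ & $\{k\}$, $0<k<n$\\
4& $\tilde F_4$ & $\<\mu,\a_3\>=\<\mu,\a_4\>=0$ & $\{4\}$\\
5& $\tilde G_2$ & $a\o_2^\vee$ & $\{1\}$\\ \hline
6& $\tilde A_{n-1}$ & $a\o_1^\vee$ & any\\
7& $\tilde A_{n-1}$ & $a\o_i^\vee$ & $\{0,1\}$\\
8& $\tilde B_n$, $\tilde C_n$, $\tilde D_n$, $(\tilde A_{2n-1},\varsigma_0)$ & $a\o_1^\vee$ & $\{0,n\}$\\
9& $\tilde B_n$, $\tilde D_n$, $(\tilde D_n,\varsigma_0)$ & $a\o_n^\vee$ & $\{0,1\}$\\
10& $\tilde C_n$ & $a\o_n^\vee$ & $\{k,k+1\}$, $0\le k<n$\\ \hline
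\end{tabular}
\medskip
\caption{The labeling is Bourbaki's and $a\ge1$ is arbitrary. We have $\s=\mathrm{id}$ unless the involution $\varsigma_0$ of the finite diagram is indicated. If $\tS$ is disconnected, an entry describes one component with the action of its stabilizer. Then in rows 1--5 every non-zero component of $\mu$ has the given form, and in rows 6--10 exactly one component of $\mu$ is non-zero.}\label{tab}
\end{table}

Combining the three theorems, for every quasi-split datum outside the table we get
$\dim X(\mu,b)_K>r_b+d(b)$ for all irreducible $b$, in particular for the basic class.

\subsection{Comparison with previous results}
For $b=\tau$, Theorem~\ref{A} strengthens \cite[Thm.~1.2]{GHN}. Theorem~\ref{B} recovers the dimension criterion of \cite[Thm.~1.3]{GHN}, whose proof there passes through the classification. Our test elements $t^\xi c$ are modeled on those of \cite{GHN}.

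The first inequality of Theorem~\ref{A} comes from the purity method of Viehmann \cite{Vi}, see also \cite{MV,SV}. The main new results are Theorems~\ref{B} and~\ref{C}. He, Nie and Yu \cite{HNY} studied the irreducible classes and the strata of the elements $t^\mu c$, and the dimension in row~1 is known, as recalled above. Schremmer and Viehmann \cite{SV} go beyond the minute case by treating $\mu$ of depth less than $2$. They use the class $b_\mu$ to compute dimensions in several families of type $A$, including row~6 with $a=2$. Formulas for sufficiently regular $\mu$ are in \cite{HY,Sa1,Sa2}. We impose no condition on $\mu$.

Our definition is close in spirit to the Coxeter type conditions of Nie, Schremmer and Yu \cite{NSY}. The cone $N(z)$ is a Frobenius-twisted variant of the face map of Pappas and Rapoport, studied by Yu \cite{Yu}.

\subsection{Outline of the paper}
Section~2 collects known results and describes the strata. Section~3 proves Theorem~\ref{A} and the equivalence of (1)--(3). Section~4 treats condition (4) and the classification. Section~5 discusses groups that are not quasi-split.

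\section{Coxeter type}

\subsection{Setup}\label{setup}
We use the notation of \cite[\S2]{GHN}, and write $\mu$ also for the dominant element $\underline\mu\in X_*$. The Iwahori--Weyl group $\tW=X_*\rtimes W_0$ and the Frobenius $\s$ act on $V=X_*\otimes\mathbb R$ by affine isometries, and $p$ denotes the linear part. We identify $V$ with its dual by an invariant scalar product. Roots are those of the \'echelonnage root system.

The base alcove $\fa$ lies in the dominant chamber and has barycenter $e_0$. For $s\in\tS$, the root $\a_s$ is the gradient of the simple affine root positive on $\fa$. A vector $\xi$ is \emph{$K$-dominant} if $\<\xi,\a_s\>\ge0$ for all $s\in K$. Thus $\Xi_K$ consists of the $K$-dominant elements of $W_0\mu$, one in each $p(W_K)$-orbit.

Put $\bar V=V^{p(\s)}$, which has dimension $r$, and $\Fix(w)=V^{p(w\s)}$. Define $\nu_w$ by $(w\s)^n=t^{n\nu_w}$ for divisible $n$. Its dominant conjugate $\nu_w^+$ is the Newton point of the class $[w]$.

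The dimension of $X(\mu,b)_K$ is the maximum of $\dim X_w(b)$ over $w\in\KAdm$. By Deligne--Lusztig reduction \cite[\S3.1]{GHN}, non-emptiness and dimension of $X_w(b)$ depend only on $W_a$, $w\s$ and $\nu_b$. So for questions of dimension we may assume that $F=\mathbb F_q((t))$ and that $\bG$ is an inner form of an unramified group. Then $X_*$ is the coweight lattice and $\s=\eta\s_0$, where $\eta\in\tW$ has length $0$ and $\s_0$ is an automorphism of the finite diagram $\BS$. Right multiplication by $\eta$ identifies $B(\bG)$ with the corresponding set for the unramified form. The $\s_0$-average of $\mu$ is $\mu^\diamond$.

For a $\s_0$-orbit $O\subseteq\BS$, let $\o_O$ be the sum of its fundamental weights. Call $O$ a \emph{break} of $b$ if $\<\nu_b,\a_i\>>0$ for $i\in O$. Let $b_w$ be the generic class of $\brI w\brI$. We use the following results.

\begin{itemize}
\item[(A)] \cite[Thms.~1.1, 2.1, 3.1]{He16} We have $X(\mu,b)_K\ne\emptyset$ iff $b\in B(\bG,\mu)$. A class $b$ meets the closure of $\brI w\brI$ iff $b\le b_w$, iff $b=[x]$ for a $\s$-straight $x\le w$. Such an $x$ has $\ell(x)=\<\nu_b,2\rho\>$, and $f(x)=r_b$ by \cite[\S1.9]{Ko}.
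\item[(B)] \cite[\S6]{He16} The set $Y=\brK\Adm(\mu)\brK$ is the disjoint union of the irreducible sets $Y_w=\brK\cdot_\s\brI w\brI$, $w\in\KAdm$. We have $Y_w\subseteq\overline{Y_z}$ iff $yw\s(y)^{-1}\le z$ for some $y\in W_K$. In this case we write $w\preceq z$.
\item[(C)] \cite[Thm.~2.23]{HeCDM} Compute dimensions modulo a deep congruence subgroup, normalized by $\dim\brK=0$, so that $\dim Y_w=\ell(w)$. Then $\dim(Y\cap b)=\dim X(\mu,b)_K+\<\nu_b,2\rho\>$. Moreover $\dim X_w(b)\le\ell(w)-\<\nu_b,2\rho\>$, with equality for $b=b_w$.
\item[(D)] Let $Z\subseteq Y$ be closed and irreducible, and let $O$ be a break of its generic class. The locus in $Z$ where $\<\nu,\o_O\>$ drops is closed, and is empty or of pure codimension one. This is \cite[Thm.~1]{Vi}, applied to a representation of the unramified form whose highest weight is a multiple of $\o_O$.
\item[(E)] \cite[Thm.~3.3.1]{GHN15} Let $v\in\bar V\cap\Fix(w)$, and let $M$ be the Levi subgroup centralizing $v$. Suppose that $\a(we_0)\ge\a(e_0)$ for all roots with $\a(v)>0$. Then every element of $\brI w\brI$ is $\s$-conjugate to an element of $\brI_Mw\brI_M$. In particular its Newton point has a $W_0$-conjugate $\nu$ with $(\nu,v)=(\nu_w,v)$.
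\end{itemize}

For $w\in\Adm(\mu)$ put $\Lambda(w)=\{\xi\in W_0\mu;\ w\le t^\xi\}$. For $w\in\KAdm$ and $s\in K$,
\begin{equation}\label{raise}
\xi\in\Lambda(w),\quad \<\xi,\a_s\><0\quad\Longrightarrow\quad p(s)\xi\in\Lambda(w),
\end{equation}
because $w\le st^\xi<st^\xi s$ by the lifting property. In particular $\Lambda(w)$ meets $\Xi_K$.

\subsection{The class $b_\mu$}
Let $c_O\in[0,1)$ be congruent to $-\<\eta(0),\o_O\>$ modulo $\BZ$. Let $\delta_O(b)$ be the least element of $c_O+\BZ$ which is $\ge\<\mu-\nu_b,\o_O\>$. In terms of the $\lambda$-invariant, $\delta_O(b)=\<\mu-\lambda(b\eta),\o_O\>$. We recall two facts going back to Chai and Kottwitz; see \cite[\S3]{Sch}.

First, let numbers $\delta_O\in c_O+\BZ$ be given. There is a least dominant $\s_0$-invariant $\nu$ with $\<\mu-\nu,\o_O\>\le\delta_O$ for all $O$. It is the Newton point of a class with the Kottwitz invariant of $\mu$, and equality holds at its breaks. For $\delta_O=\delta_O(b)$ this class is $b$.

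Second, with $r_0$ the number of $\s_0$-orbits in $\BS$,
\[
r_0-r_b=2\sum_O\bigl(\delta_O(b)-\<\mu-\nu_b,\o_O\>\bigr),
\]
and this is also the number of non-zero summands. Applied to the trivial cocharacter and class, this shows that $r_0-r=2\sum c_O$ and that exactly $r$ of the $c_O$ vanish. Hence
\begin{equation}\label{dsum}
d(b)=\sum_O\bigl(\lceil\delta_O(b)\rceil-1\bigr)\ge-r .
\end{equation}

If $b<b'$, then $\<\nu_b,\o_O\><\<\nu_{b'},\o_O\>$ for some break $O$ of $b'$. Otherwise $\nu_b-\nu_{b'}$ would be a dominant vector in the span of the coroots centralizing $\nu_{b'}$, hence $\ge0$. In particular $d(b)>d(b')$.

\begin{lemma}\label{bmu}
A class $b\in B(\bG,\mu)$ is reducible iff $\delta_O(b)=0$ for some break $O$. There is a largest irreducible class $b_\mu$, and $d(b_\mu)=0$. We have $b\ge b_\mu$ iff $\delta_O(b)\le1$ for all $O$.
\end{lemma}

\begin{proof}
Let $T\subseteq\BS$ be the set of nodes whose coroots do not occur in $\mu^\diamond-\nu_b$. Suppose that $T$ is non-empty and contains no break. For $i\in T$ we then have $\<\mu^\diamond-\nu_b,\a_i\>\ge0$, so all neighbors of $i$ lie in $T$. Hence $T=\BS$ and $\mu^\diamond=\nu_b=0$, which is excluded. This proves the first claim.

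Let $b_\mu$ be the class attached to the numbers $\delta_O\in(0,1]$. It lies in $B(\bG,\mu)$ and is irreducible by the first claim. Therefore $\delta_O(b_\mu)=\delta_O$. The remaining claims follow from the first fact above and \eqref{dsum}.
\end{proof}

\subsection{The strata}\label{strata}
Let $g$ be a linear isometry of $V$. If the root $\a$ does not vanish on $V^g$, then $V^{s_\a g}=V^g\cap\ker\a$. Otherwise $\dim V^{s_\a g}=\dim V^g+1$. Hence $\ell+f$ is weakly increasing for the Bruhat order, and (A) gives \eqref{lf}.

\begin{proposition}\label{geom}
Let $w\in\Adm(\mu)$ and $X_w(b)\ne\emptyset$. If equality holds in \eqref{lf}, then up to universal homeomorphisms $X_w(b)$ is an iterated $\mathbb G_m$-fibration over a disjoint union of Deligne--Lusztig varieties of twisted Coxeter elements. For $b=\tau$, equality holds iff $w$ is a twisted Coxeter element and $W_{\mathrm{supp}_\s(w)}$ is finite.
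\end{proposition}

\begin{proof}
Let $x\in\tW$, let $J\subseteq\tS$ be stable under $\Ad(x)\circ\s$, and let the support of $u\in W_J$ meet $k$ orbits. The roots $\a_s$ in one orbit agree on $\Fix(x)$, so
\[
f(x)-f(ux)\le k\le\ell(u).
\]
If the outer terms are equal, then $u$ is a twisted Coxeter element.

Take for $x$ the length $0$ element $\tau\in\Adm(\mu)$, and $J=\tS$. There are $f(\tau)+1$ orbits, and any $f(\tau)$ of them give independent forms on $\Fix(\tau)$. The last claim follows.

For the first claim we use induction on $\ell(w)$. Length-preserving cyclic shifts change neither $f(w)$ nor, up to universal homeomorphism, $X_w(b)$. By the theorem of He and Nie \cite[Thm.~2.2]{He16}, two cases remain.

Suppose that $\ell(sw\s(s))=\ell(w)-2$ for some $s\in\tS$. Then $X_{sw\s(s)}(b)=\emptyset$ by \eqref{lf}. By Deligne--Lusztig reduction $X_w(b)$ is a $\mathbb G_m$-fibration over $X_{sw}(b)$. Equality holds in \eqref{lf} for $sw$ by monotonicity.

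Otherwise $w=ux$ as above, with $W_J$ finite and $x\in{}^J\tW$ straight. Then $b=[x]$, and $X_w(b)$ is a disjoint union of Deligne--Lusztig varieties of $u$ \cite[proof of Thm.~4.8]{He14}. Our hypothesis says that $\ell(u)=f(x)-f(ux)$.
\end{proof}

\section{Dimension formulas}

\subsection{A general lower bound}

\begin{proposition}\label{pur}
If $z\in\KAdm$ and $b\le b_z$, then
\[
\dim X(\mu,b)_K\ge r_b+d(b)+\bigl(r+d(b_z)-\cd(z)\bigr).
\]
\end{proposition}

\begin{proof}
By (A) there is a point $g\in\overline{Y_z}$ of class $b$. Let $Z\ni g$ be closed and irreducible with generic class $b'>b$. By (D), $g$ lies on an irreducible divisor of $Z$ whose generic class is $<b'$. Starting from $\overline{Y_z}$, we reach a subset with generic class $b$ after at most $d(b)-d(b_z)$ steps. So (C) gives
\[
\dim X(\mu,b)_K\ge\ell(z)-d(b)+d(b_z)-\<\nu_b,2\rho\>.
\]
This is the claim, by the definition of $d(b)$.
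\end{proof}

By (A) and \eqref{raise}, every $b\in B(\bG,\mu)$ satisfies $b\le b_z$ for some $z=t^\xi$ with $\xi\in\Xi_K$. With \eqref{dsum}, this gives the first inequality of Theorem~\ref{A}.

\subsection{The cone of an admissible element}\label{cones}
Let $P$ be the convex hull of $W_0\mu$, and $h(v)=\max_{\xi\in P}(\xi,v)=(\mu,v^+)$. For $0\ne v\in\bar V$ the vector $v^+$ is $\s_0$-invariant, so $h(v)>0$. For $w\in\Adm(\mu)$ define
\[
N(w)=\{v\in\bar V;\ (we_0-e_0,v)=h(v)\}.
\]

\begin{lemma}\label{N}
Let $w\in\Adm(\mu)$.
\begin{enumerate}
\item $N(w)$ is a convex cone. No root is positive on a vector of $N(w)$ and negative on $we_0-e_0$.
\item If $s$ is an affine reflection with root $\a$ and $sw<w$, then $N(sw)=N(w)\cap\ker\a$.
\item $N(w)=\{v\in\Fix(w);\ (\nu_w,v)=h(v)\}$. Hence admissible elements which are $\s$-conjugate in $\tW$ have cones of the same dimension.
\item $N(w)=\bigcap_{\xi\in\Lambda(w)}N(t^\xi)$.
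\end{enumerate}
\end{lemma}

\begin{proof}
We begin with the permissibility argument of Kottwitz and Rapoport \cite{KR}. Let $y\in\fa$ and $sw<w$. The wall of $s$ separates $y$ from $wy$, so $swy-y$ lies strictly between $wy-y$ and $s_\a(wy-y)$. By descending induction, $wy-y\in P$ for all admissible $w$. As $P$ is $W_0$-stable, (1) follows.

Define $\hat N(w)$ like $N(w)$, with $V$ in place of $\bar V$. For $v\in\hat N(w)$ the affine function $y\mapsto(wy-y,v)$ has a local maximum at $e_0$. So it is constant, that is, $p(w)v=v$. Since $(\nu_w,v)=(we_0-e_0,v)$ for $v\in\Fix(w)$, we get (3).

By the first paragraph $\hat N(sw)\subseteq\hat N(w)$. So both $p(w)$ and $s_\a p(w)$ fix $\hat N(sw)$, which therefore lies in $\ker\a$. The other inclusion in (2) is clear.

In (4), ``$\subseteq$'' follows from (2). Let $v$ lie in the intersection but not in $N(w)$. Choose $\xi\in\Lambda(w)$ and a maximal $u\in[w,t^\xi]$ with $v\notin N(u)$.

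Suppose that $u=st^\xi$ is covered by $t^\xi$, and let $\a$ be the root of $s$. Then $\<\xi,\a\>\neq0$ and $u<us=t^{s_\a\xi}$. So $s_\a\xi\in\Lambda(w)$, which gives $\a(v)=0$. This contradicts (2).

Otherwise choose $u'\in[u,t^\xi]$ of length $\ell(u)+2$. The two chains from $u'$ to $u$ give $u=s_2s_1u'=s_4s_3u'$ with affine reflections $s_i$ and $s_2\ne s_4$. By maximality and (2), $s_1$ and $s_3$ preserve the function $\phi=(\,\cdot\,,v)$. Hence $\phi\circ s_2-\phi=\phi\circ s_4-\phi$. This affine function vanishes on two different walls, so it is zero. Thus the root of $s_2$ vanishes on $v$, again contradicting (2).
\end{proof}

The next lemma is a form of the Hodge--Newton decomposition of \cite{GHN19}.

\begin{lemma}\label{HN}
Let $w\in\Adm(\mu)$ and $X_w(b)\ne\emptyset$.
\begin{enumerate}
\item If $v\in N(w)$, then $(\mu-\nu_b,v^+)=0$.
\item If $O$ is a break of $b$ and $\delta_O(b)=0$, then $N(w)$ contains a vector $v$ with $v^+=\o_O$.
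\end{enumerate}
In particular, $b$ is irreducible iff $N(w)=0$.
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{N}(1),(3) we can apply (E). It gives $(\nu_b,v^+)\ge h(v)$. The opposite inequality holds because $\nu_b\le\mu^\diamond$.

(2) By (A), $b=[u]$ for some $u\le w$. Write $\nu_u=x\nu_b$ with $x\in W_0$, and put $v=x\o_O$. The element $x^{-1}p(u\s)x\in W_0\s_0$ fixes $\nu_b$. As $O$ is a break, it fixes $\o_O$. So $v\in\Fix(u)$ and $(\nu_u,v)=h(v)$. By Lemma~\ref{N}, $v\in N(u)\subseteq N(w)$.
\end{proof}

It follows that $b_z=b_\mu$ whenever $z$ is admissible and $X_z(b_\mu)\ne\emptyset$. By (C) and $d(b_\mu)=0$, we then have
\begin{equation}\label{dimz}
\dim X_z(b_\mu)=r_{b_\mu}+r-\cd(z).
\end{equation}
Choose $z\in\KAdm$ for which this dimension is maximal. Proposition~\ref{pur} now gives the second inequality of Theorem~\ref{A}.

\subsection{The case of equality}

\begin{lemma}\label{descent}
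Let $w\preceq z$ in $\KAdm$, with $N(w)=0$. There is $z'\in\KAdm$ with $w\preceq z'\preceq z$ and $N(z')=0$, such that
\[
\cd(z')\le\cd(z)+\dim N(z),\qquad \cd(z')+f(z')=\cd(z)+f(z).
\]
\end{lemma}

\begin{proof}
We use induction on $\dim N(z)$, and may assume $N(z)\ne0$. By Lemmas~\ref{bmu} and~\ref{HN}, $b_z$ has a break $O$ with $\delta_O(b_z)=0$, and $N(z)$ contains some $v$ with $v^+=\o_O$.

Consider the locus in $\overline{Y_z}$ where $\<\mu-\nu,\o_O\>>0$. By Lemma~\ref{HN} it contains $Y_w$ and is disjoint from $Y_z$. By (D) it has pure codimension one. So a component containing $Y_w$ has the form $\overline{Y_{z_1}}$ with $\ell(z_1)=\ell(z)-1$.

By (B), some $z_2=yz_1\s(y)^{-1}$ with $y\in W_K$ satisfies $z_2\le z$. Since $[z_2]=[z_1]$, Lemma~\ref{HN}(1) gives $v\notin N(z_2)$, so $z_2\neq z$. Also $\ell(z_2)\ge\ell(z_1)$, because $z_1\in{}^K\tW$. Therefore $z_2=sz$ for an affine reflection $s$, and its root does not vanish on $v\in\Fix(z)$. Hence $f(z_2)=f(z)-1$ and $\dim N(z_2)<\dim N(z)$. The same holds for $z_1$ by Lemma~\ref{N}(3). Apply the induction hypothesis to $z_1$.
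\end{proof}

\begin{proof}[Proof of the equivalence of {\rm(1)--(3)} in Theorem~\ref{B}]
(1)$\Rightarrow$(2). By (C), every non-empty $X_w(b)$ with $w\in\KAdm$ has dimension at most $r_b-f(w)$. Now use Theorem~\ref{A}.

(2)$\Rightarrow$(3). Theorem~\ref{A} gives $d(b)=0$, so $b=b_\mu$. Let $b_z\ge b$. By (A) and (B), $b$ meets $Y_w$ for some $w\preceq z$, and $N(w)=0$. Take $z'$ from Lemma~\ref{descent}. Its generic class is irreducible and $\ge b$, so it equals $b$. By (2) and \eqref{dimz}, $r\le\cd(z')\le\cd(z)+\dim N(z)$.

(3)$\Rightarrow$(1). Since $b_z=b_\mu$ forces $N(z)=0$, condition (3) implies
\begin{equation}\label{star}
z\in\KAdm,\quad b_z=b_\mu,\quad \cd(z)+f(z)=r\quad\Longrightarrow\quad f(z)=0 .
\end{equation}
We show that \eqref{star} implies (1) for $b=b_\mu$. Let $w\in\KAdm$ with $X_w(b)\ne\emptyset$, and choose $\xi\in\Lambda(w)\cap\Xi_K$. We have $f(t^\xi)=r$. So Lemma~\ref{descent} gives $z\succeq w$ satisfying the hypotheses of \eqref{star}. Then $f(z)=0$ and $\cd(z)=r$. Choose $y\in W_K$ with $w'=yw\s(y)^{-1}\le z$. We obtain
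\[
\ell(w)+f(w)\le\ell(w')+f(w')\le\ell(z)+f(z)=\<\mu,2\rho\>-r=\<\nu_b,2\rho\>+r_b.\qedhere
\]
\end{proof}

\section{Classification}

\subsection{The counting condition}
For a $\s$-stable $L\subsetneq\tS$, let $V_L\subseteq\bar V$ be the common kernel of the $\a_s$, $s\in L$. Its codimension in $\bar V$ is the number of orbits in $L$. In particular $\dim V_K=m-1$.

For $K$-dominant $v\in\bar V$ we have
\begin{equation}\label{hmax}
h(v)=\max_{\bar\xi\in\bar\Xi_K}(\bar\xi,v).
\end{equation}
So the restrictions to $V_K$ of the elements of $\bar\Xi_K$ contain $0$ in the interior of their convex hull. It follows that $\sharp\bar\Xi_K\ge m$, and that in case of equality these restrictions are affinely independent.

\begin{proposition}\label{suff}
If $\sharp\bar\Xi_K=m$, then $(\bG,\mu,b_\mu,K)$ is of Coxeter type.
\end{proposition}

\begin{proof}
We verify \eqref{star}. Let $z$ be as there, and suppose $f(z)>0$. For $\xi\in\Lambda(z)$, the function $f$ drops at each step of a saturated chain from $t^\xi$ down to $z$. So $\Fix(z)\subseteq\bar V$, and the roots of all steps vanish on $\Fix(z)$. Hence all $\xi\in\Lambda(z)$ define the same linear form on $\Fix(z)$, namely $(ze_0-e_0,\,\cdot\,)$.

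Choose $\xi_1\in\Lambda(z)\cap\Xi_K$ and write $\bar\Xi_K=\{\bar\xi_1,\dots,\bar\xi_m\}$. The forms $\a_s$, one for each orbit in $K$, and $\bar\xi_1-\bar\xi_i$, $2\le i\le m$, are a basis of the dual of $\bar V$. One of them does not vanish on $\Fix(z)$. Let $v$ be the corresponding vector of the dual basis. By \eqref{hmax}, $(\xi_1,v)=h(v)$.

Let $\xi\in\Lambda(z)$. By \eqref{raise} it is joined inside $\Lambda(z)$ to some $\xi'\in\Xi_K$ by reflections $p(s)$, $s\in K$. The forms $\a_s$ that occur, and $\bar\xi_1-\bar\xi'$, vanish on $\Fix(z)$. By the choice of $v$ they vanish on $v$. So $(\xi,v)=h(v)$. Lemma~\ref{N}(4) gives $v\in N(z)$. But $N(z)=0$, as $b_z$ is irreducible.
\end{proof}

We will use the following observation. Let $c\in W_a$ and $s\in\tS$ fix a point $y\in\bar\fa$. Evaluating the affine root of $s$ at $(t^\xi c)^{-1}y$ shows that
\begin{equation}\label{down}
\<p(c)^{-1}\xi,\a_s\>>0\quad\Longrightarrow\quad t^\xi cs<t^\xi c .
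\end{equation}

\begin{proposition}\label{basic}
If $(\bG,\mu,\tau,K)$ is of Coxeter type, then $\sharp\bar\Xi_K=m$.
\end{proposition}

\begin{proof}
Here $b_\mu=\tau$, so condition (3) applies to all $z\in\KAdm$. Let $\xi\in\Xi_K$, and let $J\supseteq K$ be the largest $\s$-stable set for which $\xi$ is $J$-dominant. Since $\xi\ne0$, we have $J\ne\tS$.

We claim that $N(t^\xi)\cap V_L$ spans $V_L$ for each $\s$-stable $L\subseteq J$. Choose a maximal sequence $s_1,\dots,s_k\in L$ from distinct orbits with $\<p(s_{q-1}\cdots s_1)\xi,\a_{s_q}\>>0$ for all $q$. Let $L'$ be the union of these orbits. By maximality, the roots of $L-L'$ are orthogonal to $\xi$ and to the roots of $L'$. By \eqref{down}, $z=t^\xi s_1\cdots s_k$ lies in $\KAdm$ and $\cd(z)=k$. By (3), $N(z)=N(t^\xi)\cap V_{L'}$ spans $V_{L'}$. Averaging over $p(W_{L-L'})$ proves the claim.

Let $v\in N(t^\xi)\cap V_J$. Each orbit outside $J$ contains an $s$ with $\<\xi,\a_s\><0$. By Lemma~\ref{N}(1), $\a_s(v)\le0$ for all $s\in\tS$, so $v=0$. By the claim $V_J=0$, so $\tS-J$ is a single orbit.

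Now let $L$ be $J$ with one orbit removed, and let $v_L$ be a $J$-dominant generator of the line $V_L$. It lies in the span of the roots of $J$, so $(\xi,v_L)\ge0$. The claim then gives $(\xi,v_L)=h(v_L)$. The vectors $v_L$ span $\bar V$, so $J$ determines $\bar\xi$. There are only $m$ choices for $J$.
\end{proof}

\subsection{Strategy for quasi-split groups}
In the rest of this section $\bG$ is quasi-split and $\s=\s_0$. In Steps (I) and (II) we assume that $(\bG,\mu,b_\mu,K)$ is of Coxeter type. We exclude all data outside Table~\ref{tab} by constructing elements that violate condition (3).

To control their generic classes we use Schremmer's formula \cite[Thm.~4.2]{Sch}. For $z\in\Adm(\mu)$ and any $x\in W_0$ it gives
\begin{equation}\label{S}
\delta_O(b_z)\le\bigl\<\mu-x^{-1}z(0)+\wt\bigl(p(z)^{-1}x\Rightarrow\s(x)\bigr),\o_O\bigr\>.
\end{equation}
Here $\wt$ is the weight function of the quantum Bruhat graph. It satisfies the triangle inequality, $\wt(y\Rightarrow y')=0$ for $y\le y'$, and $\wt(y\Rightarrow ys_i)\le\a_i^\vee$.

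For a root $\beta$, let $\hat\beta$ be the affine root with gradient $\beta$ that takes values in $(0,1)$ on $\fa$. Let $C'$ be the image of the dominant chamber under $x$. Take a gallery of Weyl chambers from $p(z)^{-1}C'$ to $\s C'$. At each step let $\beta$ be the root of the wall crossed, positive on the chamber being left. Then for every $y\in\bar V$,
\begin{equation}\label{S2}
\delta_O(b_z)\le\<\mu-x^{-1}(zy-y),\o_O\>+\sum_{\text{steps of type in }O}\hat\beta(y).
\end{equation}
For $y=0$ this follows from \eqref{S}. The right side does not depend on $y$, because the roots in the sum add up to $p(z)^{-1}x\o_O-\s x\o_O$.

\subsection{Step (I): Forbidden configurations}
Let $e\in\bar V$ be the barycenter of the face of $\fa$ fixed by $W_K$. Call a root \emph{integral} if its value at $e$ is an integer. Put $\Sigma=\{i\in\BS;\ \<\mu,\a_i\>>0\}$.

A \emph{frame} is a $\s$-stable Weyl chamber $C$. It has simple roots $\beta_i$, $i\in\BS$, and its closure contains a unique $\mu_C\in W_0\mu$. Fix a frame and a $\s$-stable $I\subseteq\BS$. Let $\Psi$ be the root system with basis $(\beta_i)_{i\in I}$. Choose $e'\in\bar V$ in the closure of the facet containing $e$ for the arrangement of affine $\Psi$-walls. Call $i\in I$ \emph{marked} if $\beta_i(e')\notin\BZ$.

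\begin{lemma}\label{forb}
Let $i_1,\dots,i_n=j,\ l_1,\dots,l_k\in I$ lie in distinct $\s$-orbits, and let $j$ be the only marked node among them. Assume that $i_1\in\Sigma$, that $i_1,\dots,i_n$ is a path with simple bonds, and that each $l_q$ is adjacent to $j$ or to an earlier $l_{q'}$. Put
\[
\xi=s_{\beta_{i_n}}\cdots s_{\beta_{i_1}}\mu_C,\qquad U=\bar V\cap\textstyle\bigcap_q\ker\beta_{l_q}.
\]
Then no root $\gamma$ with $\<\xi,\gamma\>>0$ restricts on $U$ to a positive multiple of $\beta_j$.
\end{lemma}

\begin{proof}
\emph{Normalization.} A unique element of $W_K$ makes $C$ $K$-dominant. It is $\s$-fixed, and we apply it to $C$ and $e'$. The point $e'$ lies in the closure of the $\Psi$-alcove $\fa_\Psi\supseteq\fa$. The roots $\beta\in\Psi$ with $\beta(e')\in\BZ$ form a root system $\Psi'$ with positive system $\Psi'_+=\{\beta;\ \hat\beta(e')=0\}$. Apply to $C$ the unique element of the Weyl group of $\Psi'$ that makes $\Psi'_+$ positive on $C$.

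The marks are unchanged, and $C$ is still a frame. It is still $K$-dominant: the positive roots outside $\Psi$ are unchanged, and an $\a_s\in\Psi$ with $s\in K$ lies in $\Psi'_+$. Each $\beta_{l_q}$ is now simple in $\Psi'_+$, so $\hat\beta_{l_q}$ defines a wall of $\fa_\Psi$ through $e'$. Let $\tilde s_q$ be the reflection in this wall, and put
\[
c=\tilde s_1\cdots\tilde s_k,\qquad z=t^\xi c,\qquad C'=s_{\beta_{i_n}}\cdots s_{\beta_{i_1}}C.
\]
The roots separating $C$ from $C'$ are $\gamma_q=\beta_{i_q}+\dots+\beta_{i_n}$, $1\le q\le n$. They do not lie in $\Psi'$. So $C'$ and $\xi$ are $K$-dominant.

\emph{We have $z\in\KAdm$ and $\cd(z)=k$.} By the adjacency assumptions, $p(\tilde s_{q-1}\cdots\tilde s_1)\xi$ is $\mu_C$ minus a combination of $\beta^\vee_{i_1},\dots,\beta^\vee_{i_n},\beta^\vee_{l_1},\dots,\beta^\vee_{l_{q-1}}$ with positive coefficients. Hence it pairs positively with $\beta_{l_q}$. Apply \eqref{down} to $\fa_\Psi$. It shows that $z\le t^\xi$, and that the $\Psi$-walls separating $\fa$ from $z\fa$ are all but $k$ of those separating $\fa$ from $t^\xi\fa$. Also $N(z)=N(t^\xi)\cap U$.

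This cone contains the vector $v$ with $\beta_i(v)=0$ for $i\in I$ and $\beta_i(v)=1$ for $i\notin I$. By Lemma~\ref{N}(1), $\a(ze_0)\ge\a(e_0)$ for every $C$-positive root $\a\notin\Psi$. Together with the previous paragraph this gives $z\in{}^K\tW$. It also shows that the number of separating walls outside $\Psi$ is $\psi(ze_0)-\psi(e_0)$, where $\psi(y)=\sum_{\a(v)>0}\lfloor\a(y)\rfloor$. The same holds for $t^\xi$. As $\psi$ is invariant under the affine Weyl group of $\Psi$, we get $\cd(z)=k$.

\emph{We have $b_z\ge b_\mu$.} Use \eqref{S2} with $y=e'$. Its first term vanishes, since $ze'-e'=\xi$. Take the gallery
\[
p(c)^{-1}C'\ \longrightarrow\ p(c)^{-1}C\ \longrightarrow\ C\ \longrightarrow\ \s C'
\]
made of three minimal galleries. The middle one has one step of each type $l_q$, which contributes at most $1$. In the orbit of $i_q$ there are two steps, with roots $-p(c)^{-1}\gamma_q$ and $\s\gamma_q$. They contribute the fractional parts of $-\gamma_q(e')$ and $\gamma_q(e')$, whose sum is $1$. So all $\delta_O(b_z)\le1$, and Lemma~\ref{bmu} applies.

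Suppose that $\gamma$ exists. By Lemma~\ref{N}(1), $\gamma\ge0$ and $\beta_j\le0$ on $N(z)$. So $N(z)\subseteq U\cap\ker\beta_j$, which has dimension $r-k-1$. This contradicts condition (3).
\end{proof}

If $\s$ permutes the components of $I$ transitively, the \emph{type} of $I$ is that of one component with the action of its stabilizer. For the types
\begin{equation}\label{types}
B_n,\ C_n,\ D_n,\ {}^2A_{2n-1},\ {}^2A_{2n},\ {}^2D_{n+1}
\end{equation}
we number the orbits $1,\dots,n$ and use the standard coordinates $x_1,\dots,x_n$ on $\bar V$. Thus $\beta_i=x_i-x_{i+1}$ for $i<n$, and $\beta_n$ is respectively $x_n$, $2x_n$, $x_{n-1}+x_n$, $2x_n$, $x_n$, $x_n$. We allow $B_2$, $C_2$, $D_3$ and ${}^2D_3$.

\begin{lemma}\label{rules}
The following hold in every frame.
\begin{enumerate}
\item[(a)] If $I$ has type $A_n$ and $\sharp(\Sigma\cap I)\ge2$, then all roots of $\Psi$ are integral.
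\item[(b)] If $I$ has a type in \eqref{types} with $n\ge2$ and $\Sigma$ meets its first orbit, then one of $x_1\pm x_2$ is integral.
\item[(c)] If $I$ has type ${}^2A_{2n}$, $n\ge1$, or ${}^2D_{n+1}$, $n\ge2$, and $\Sigma$ meets its first orbit, then all roots of $\Psi$ are integral.
\item[(d)] Let $I=\BS$, let exactly one orbit be marked, and let $j\in\Sigma$ lie in it. Then $j$ is an end node of a diagram of type $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case a failure contradicts Lemma~\ref{forb}.

(a) All roots of $\Psi$ are conjugate under $\s$ and changes of frame. So we may shrink $I$ until $\Sigma$ contains two distinct nodes, in the first and in the last orbit. If some root is not integral, take for $e'$ the midpoint of an edge in the type $A_n$ arrangement. In a suitable frame exactly one orbit $j$ is marked. If the two nodes lie in the same component, we may reverse the numbering to get $j<n$. Use the path $1,\dots,j$ starting at the first node, and $l_\bullet=(j+1,\dots,n)$. Take $\gamma=\beta_j+\dots+\beta_n$ in the component of the second node. The inverse of $s_{\beta_j}\cdots s_{\beta_1}$ maps $\gamma$ to a positive root involving that node, so $\<\xi,\gamma\>>0$.

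(b) Otherwise $x_1(e)$ and $x_2(e)$ have different distances to $\BZ$. Move the coordinates of largest distance to the nearest point of $\frac12+\BZ$, and the others to the nearest integer. This crosses no $\Psi$-wall, so it gives a valid $e'$. After permuting coordinates, $e'\equiv(\frac12,\dots,\frac12,0,\dots,0)$ with $j$ entries $\frac12$, where $1\le j<n$. In type $D_n$, adding $\frac12$ to all coordinates does not change the marks, so we can arrange $j\le n-2$. Only the orbit $j$ is marked.

Use the path $1,\dots,j$ and $l_\bullet=(j+1,\dots,n)$. With Bourbaki's $\epsilon_i$, take $\gamma=\epsilon_{j+1}-\epsilon_{N+1-j}$ in type ${}^2A_{N-1}$, and $\gamma=\epsilon_j+\epsilon_{j+1}$ otherwise. Then $\gamma=\beta_j$ on $U$. Moreover $\<\xi,\gamma\>$ equals $\<\mu_C,\epsilon_1-\epsilon_{N+1-j}\>$, respectively $\<\mu_C,\epsilon_1+\epsilon_{j+1}\>$, which is positive.

(c) By (b), there is a frame in which all $x_i(e)$ are congruent modulo $\BZ$. Take $e'=e$. Only the last orbit can be marked. If it is, use the path $1,\dots,n$ and $k=0$. Let $\gamma$ be the other simple root of the last orbit in the same component. It is adjacent to the path, so $\<\xi,\gamma\>>0$.

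(d) Use the path consisting of $j$, let $l_\bullet$ represent all other orbits, and let $\gamma$ be the highest root of the component of $j$. Apart from the stated exception, $s_{\beta_j}\gamma$ is a positive root involving $\beta_j$.
\end{proof}

\subsection{Step (II): The individual types}
The values modulo $\BZ$ of the simple roots of a frame at $e$ determine $e$ up to $\tW^\s$, and hence determine $K$ up to isomorphism. If all roots are integral, we are in row~1. So assume that some root is not integral. The letters (a)--(d) refer to Lemma~\ref{rules}.

\subsubsection{Type $A_{n-1}$}
By (a), $\Sigma$ is a single node. If it is an end node, we are in row~6. Otherwise apply (b) to the diagram $D_3$ centered at it. This shows that no two orthogonal roots are both non-integral. So all but one of the $n\ge4$ coordinates of $e$ are congruent. This is row~7.

\subsubsection{Types $E_6$, $E_7$, $E_8$, $F_4$, ${}^2E_6$}
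In a system of type $D_4$ or $E_n$ with a non-integral root $\a$, there are two orthogonal non-integral roots. Indeed, otherwise all roots orthogonal to $\a$ are integral. Their Weyl group is transitive on the roots $\beta$ with $\<\a^\vee,\beta\>=1$, so these have congruent values at $e$. They include $\a-\beta$ together with $\beta$, so they are non-integral. But two of them are orthogonal.

In type $E_n$ every node is the first node of a subdiagram $D_k$, $k\ge3$, and $W_0$ is transitive on pairs of orthogonal roots. So (b) gives a contradiction.

In type $F_4$ every node is the first node of a subdiagram of type $B$ or $C$. The roots of a given length form a system $D_4$, and $W_0$ is transitive on its orthogonal pairs. By (b), all roots of the same length as a node of $\Sigma$ are integral. The short roots generate the root lattice. So $\Sigma$ consists of long nodes and all long roots are integral. This is row~4.

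In type ${}^2E_6$ the roots restrict to a system $F_4$ on $\bar V$. The same argument, with the subdiagrams ${}^2A_3$ and ${}^2A_5$, excludes short nodes from $\Sigma$. Long nodes are excluded by (c) for ${}^2D_3$ and ${}^2D_4$.

\subsubsection{Types $G_2$ and ${}^3D_4$}\label{G2}
The roots restrict to a system $G_2$ with $\beta_1$ short. The vertices of $\bar\fa\cap\bar V$ are $(\beta_1,\beta_2)=(0,0)$, $(\frac13,0)$ and $(0,\frac12)$. For $e'$ we may take any vertex of the face containing $e$.

The vertex $(0,\frac12)$ has values $(\frac12,0)$ modulo $\BZ$ in another frame. So it is excluded by (d), whatever $\Sigma$ is. Hence we may take $e'=(\frac13,0)$, and (d) shows that $\Sigma$ lies in the second orbit. In type ${}^3D_4$ this contradicts Lemma~\ref{forb}, with the path $2,1$, with $k=0$ and $\gamma=\beta_3$. In type $G_2$ we get row~5, or else $K=\{s_2\}$ in each component. In the latter case $\sharp\Sigma=1$ by (a), and we exclude it in \ref{extra}.

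\subsubsection{The types \eqref{types}, first case}\label{first}
By (c), type ${}^2A_{2n}$ does not occur at all. Suppose that $\Sigma$ meets an orbit $i<n$, with $i\le n-2$ in type $D_n$. Then (c) also excludes ${}^2D_{n+1}$.

By (b), all coordinates of $e$ are congruent up to sign. So we may assume $e\equiv(x,\dots,x)$, using a diagram automorphism in type $D_n$. For $e'=e$ exactly the orbit $n$ is marked. By (d), it does not meet $\Sigma$.

If $2x\in\BZ$, then the type is $B_n$ and we are in row~2. Otherwise $\tS-K=\{0,n\}$. The root $x_1+x_2$ is not integral, so (a) shows that $\Sigma$ is the single node $i$. If $2\le i\le n-2$, choose a frame in which the coordinates $i-1,\dots,i+2$ of $e$ are congruent to $x,x,-x,-x$. This contradicts (b) for the diagram $D_3$ centered at $i$. If $i=1$, we are in row~8. The case $i=n-1\ge2$ is excluded in \ref{extra}.

\subsubsection{The types \eqref{types}, second case}
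Now $\Sigma$ lies in the last orbit, or in the last two in type $D_n$. Type ${}^2A_{2n-1}$ is excluded by (c) for ${}^2D_3$. In types $B_n$, $C_n$ and ${}^2D_{n+1}$ we apply (b) to the last two orbits, read in reverse order.

In types $B_n$ and ${}^2D_{n+1}$ this shows that exactly one $x_i$ is non-integral. By (a) for the last orbit, $\sharp\Sigma=1$. This is row~9.

In type $C_n$ at most one $2x_i$ is non-integral. If there is none, we are in row~3. Otherwise $\sharp\Sigma=1$ by (a), and we are in row~10.

In type $D_n$, (a) for the last three orbits gives $\sharp\Sigma=1$, say $\Sigma=\{n\}$. For $n=4$, triality reduces us to \ref{first}. For $n\ge5$ apply (b) to the diagram $D_4$ with first node $n$. It shows that two roots involving disjoint pairs of coordinates cannot both be non-integral. Say that one of $x_1\pm x_2$ is non-integral. Modulo the coweight lattice we then have $x_3(e)=\dots=x_n(e)=0$. Considering $x_1-x_3$ and $x_2-x_4$ shows that $x_1(e)$ or $x_2(e)$ is an integer. This is row~9.

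\subsubsection{The two remaining cases}\label{extra}
In both cases $\sharp\Sigma=1$. Writing $\bG$ as an unramified restriction of scalars, we may drop the components on which $\mu$ vanishes. This changes neither $\dim X(\mu,b_\mu)_K$ nor $r_{b_\mu}$. So assume that $\BS$ is connected.

First let the type be $B_n$, $C_n$ or ${}^2A_{2n-1}$ with $n\ge3$, and let $\mu=a\o^\vee_{n-1}$ and $K=\BS-\{s_n\}$. Put
\[
x=s_ns_{n-1},\qquad \xi=x\mu\in\Xi_K,\qquad z=t^\xi s_{n-2}\s(s_{n-1}).
\]
By \eqref{down}, $z\in\KAdm$ and $\cd(z)=2$. We have $p(z)^{-1}x=\s(s_{n-1})\cdot s_{n-2}s_ns_{n-1}$ and $\s(s_{n-1})\le\s(x)$. So the weight in \eqref{S} is at most $\a^\vee_{n-2}+\a^\vee_{n-1}+\a^\vee_n$, and $b_z\ge b_\mu$. On $N(z)$ we have $x_{n-2}=x_{n-1}=x_n$ by Lemma~\ref{N}(2). Lemma~\ref{N}(1) for $t^\xi$ gives $x_{n-2}\ge0\ge x_n$ there. So $\dim N(z)\le r-3$, contradicting (3).

Next let the type be $G_2$, with $\mu=a\o_2^\vee$ and $K=\{s_2\}$. Put $x=s_1s_2$, so that $\xi=x\mu=a\a_2^\vee$, and put $z=t^\xi s_2\in\KAdm$. Then $\cd(z)=1$. We have $p(z)^{-1}x=s_2\cdot s_1s_2$ and $s_2\le x$, so $b_z\ge b_\mu$ by \eqref{S}. For $v\in N(z)$ we have $\a_2(v)=0$, hence $h(v)=(\xi,v)=0$. So $N(z)=0$, contradicting (3).

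\subsection{Step (III): The entries of the table}
It remains to check that $p(W_K)$ has $m$ orbits on $W_0\mu$ in each row. This is clear in row~1. In rows 2--5 the group $p(W_K)$ contains the normal subgroup generated by the reflections in long roots, and the short simple reflections fix $\mu$. So there is one orbit.

In row~6 the orbits are the $m$ blocks of coordinates. In row~8 there are two orbits of size $n$. In rows 7, 9 and 10 one coordinate is fixed by $p(W_K)$. It takes two values on $W_0\mu$, and these distinguish the orbits.

So $\sharp\Xi_K=m$. Hence $\sharp\bar\Xi_K=m$, and Proposition~\ref{suff} applies. This proves Theorem~\ref{C}. Together with Propositions~\ref{suff} and~\ref{basic}, it completes the proof of Theorem~\ref{B}. \qed

\section{Further examples and open cases}

\begin{example}
If $\bG$ is anisotropic, then $r=0$ and the inequality in condition (3) is automatic. So $(\bG,\mu,b_\mu,\emptyset)$ is of Coxeter type for every $\mu$. This includes the Drinfeld case. For the dimension when $\mu$ is sufficiently regular, compare \cite{Sa1}.
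\end{example}

\begin{example}\label{counter}
Take type $\tilde A_5$, $\mu=\o_2^\vee$, $\s=\Ad(\tau)^{-1}$ and $K=\{s_1,s_3,s_5\}$. Then $r=m=1$ and $d(\tau)=\frac12(8-1-5)=1$, so $\tau<b_\mu$. The line $\bar V$ is spanned by $v=(1,-1,1,-1,1,-1)$.

The set $\Xi_K$ has six elements. The three vectors $\xi=\epsilon_i+\epsilon_j$ with $i<j$ odd have $v\in N(t^\xi)$. The three vectors $\xi=\epsilon_{2i-1}+\epsilon_{2i}$ have average $0$. For these, $t^\xi\tau^{-1}$ lies in a finite standard parabolic subgroup, so the generic class of $t^\xi$ is $\tau$. As $r=1$, condition (3) concerns only these six translations, and it holds. So $(\bG,\mu,b_\mu,K)$ is of Coxeter type, although $\sharp\bar\Xi_K=2>m$.
\end{example}

When $\bG$ is not quasi-split and $b_\mu$ is not basic, condition (3) decides each given datum by a finite computation, but we do not obtain an explicit list. We also leave open for which entries of rows 2--10 the first inequality of Theorem~\ref{A} is an equality for the classes $b<b_\mu$.

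\begin{thebibliography}{GHN19}
\bibitem[GHN15]{GHN15} U.~G\"ortz, X.~He, S.~Nie, \emph{$P$-alcoves and nonemptiness of affine Deligne--Lusztig varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015).
\bibitem[GHN19]{GHN19} U.~G\"ortz, X.~He, S.~Nie, \emph{Fully Hodge--Newton decomposable Shimura varieties}, Peking Math. J. 2 (2019).
\bibitem[GHN]{GHN} U.~G\"ortz, X.~He, S.~Nie, \emph{Basic loci of Coxeter type with arbitrary parahoric level}, arXiv:2006.08838.
\bibitem[He1]{He14} X.~He, \emph{Geometric and homological properties of affine Deligne--Lusztig varieties}, Ann. of Math. 179 (2014).
\bibitem[He2]{He16} X.~He, \emph{Kottwitz--Rapoport conjecture on unions of affine Deligne--Lusztig varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016), arXiv:1408.5838.
\bibitem[He3]{HeCDM} X.~He, \emph{Hecke algebras and $p$-adic groups}, Current Developments in Mathematics 2015.
\bibitem[HNY]{HNY} X.~He, S.~Nie, Q.~Yu, \emph{Affine Deligne--Lusztig varieties with finite Coxeter parts}, arXiv:2208.14058.
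\bibitem[HY]{HY} X.~He, Q.~Yu, \emph{Dimension formula of the affine Deligne--Lusztig variety $X(\mu,b)$}, arXiv:2005.09799.
\bibitem[Ko]{Ko} R.~Kottwitz, \emph{Dimensions of Newton strata in the adjoint quotient of reductive groups}, Pure Appl. Math. Q. 2 (2006).
\bibitem[KR]{KR} R.~Kottwitz, M.~Rapoport, \emph{Minuscule alcoves for $GL_n$ and $GSp_{2n}$}, Manuscripta Math. 102 (2000).
\bibitem[MV]{MV} E.~Mili\'cevi\'c, E.~Viehmann, \emph{Generic Newton points and the Newton poset in Iwahori double cosets}, arXiv:1902.02415.
\bibitem[NSY]{NSY} S.~Nie, F.~Schremmer, Q.~Yu, \emph{Lifting Deligne--Lusztig reduction and geometric Coxeter type elements}, arXiv:2507.18453.
\bibitem[Sa1]{Sa1} A.~Sadhukhan, \emph{On the dimension of some union of affine Deligne--Lusztig varieties}, arXiv:2212.06670.
\bibitem[Sa2]{Sa2} A.~Sadhukhan, \emph{A dimension formula of closed affine Deligne--Lusztig varieties of parahoric level}, arXiv:2406.17765.
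\bibitem[Sch]{Sch} F.~Schremmer, \emph{Generic Newton points and cordial elements}, arXiv:2205.02039.
\bibitem[SV]{SV} F.~Schremmer, E.~Viehmann, \emph{Affine Deligne--Lusztig varieties beyond the minute case}, arXiv:2511.08879.
\bibitem[Vi]{Vi} E.~Viehmann, \emph{Newton strata in the loop group of a reductive group}, Amer. J. Math. 135 (2013), arXiv:1005.5725.
\bibitem[Yu]{Yu} Q.~Yu, \emph{On the face map of the admissible set with parahoric level}, arXiv:2605.15657.
\end{thebibliography}
\end{document}
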